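# A short proof of Paajanen's formula for the normal zeta function of $F_{2,4}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paajanen expressed the local normal zeta function of the free class-two nilpotent group on four generators as a sum of four products of Igusa factors and exceptional factors. We give a short, elementary and self-contained proof, valid for every prime. The zeta function is a weighted sum over finite groups $N$ of alternating matrices. Comparing $N$ with $pN$ gives two triangular linear recurrences, whose solution is Paajanen's formula term by term.

## 1. Introduction

Let $G=F_{2,4}$ be the free nilpotent group of class two on generators $g_1,\dots,g_4$, and let $p$ be a prime. Put
$$\zeta^\triangleleft_{G,p}(s)=\sum_H|G:H|^{-s},$$
where $H$ runs over the normal subgroups of $p$-power index. Define $\zeta_{\mathbb Z^4,p}(s)$ in the same way, and put $\zeta_p(s)=(1-p^{-s})^{-1}$. We treat all sums as formal power series in $p^{-s}$.

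Write $q=p^{-1}$ and $[n]=1+q+\dots+q^{n-1}$, and let $\binom nk_q$ be the Gaussian binomial coefficient. Thus $\mathbb F_p^n$ has $p^{k(n-k)}\binom nk_q$ subspaces of dimension $k$. For $J=\{i_1<\dots<i_\ell\}\subseteq\{1,\dots,n-1\}$, the polynomial counting flags of type $J$, evaluated at $q$, is the Gaussian multinomial
$$b_{n,J}=\binom{n}{i_\ell}_q\binom{i_\ell}{i_{\ell-1}}_q\cdots\binom{i_2}{i_1}_q
=\binom{n}{i_1}_q\binom{n-i_1}{i_2-i_1}_q\cdots\binom{n-i_{\ell-1}}{i_\ell-i_{\ell-1}}_q,\tag{1}$$
with $b_{n,\emptyset}=1$. The *Igusa factor* is
$$I_{n-1}(U_1,\dots,U_{n-1})=\sum_{J\subseteq\{1,\dots,n-1\}}b_{n,J}\prod_{i\in J}\frac{U_i}{1-U_i}.$$
In particular $I_0=1$. Put $X_i=p^{i(10-i)-(4+i)s}$ for $1\le i\le 6$, and define the following data.

| $i$ | $\mathfrak n_i$ | $d_i$ | $Y_i$ |
|---|---|---|---|
| 1 | $(p^2+1)(p^2+p+1)$ | 4 | $p^{8-3s}$ |
| 2 | $(p+1)(p^2+1)(p^2+p+1)$ | 5 | $p^{13-5s}$ |
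| 3 | $(p+1)(p^2+1)$ | 3 | $p^{15-6s}$ |

The *exceptional factors* are
$$E_i=\frac{p^{-d_i}Y_i-p^{-i(6-i)}X_i}{(1-X_i)(1-Y_i)}\qquad(i=1,2,3).$$

**Theorem** (Paajanen [P1]). *For every prime $p$,*
$$\zeta^\triangleleft_{G,p}(s)=\zeta_{\mathbb Z^4,p}(s)\,\zeta_p(10s-24)\Bigl(I_5(X_1,\dots,X_5)+\sum_{i=1}^3\mathfrak n_i\,I_{5-i}(X_{i+1},\dots,X_5)\,E_i\,I_{i-1}(Y_1,\dots,Y_{i-1})\Bigr).$$

This is the main theorem of [P1], where it is stated for "(almost) all" primes. There $d_i$ and $i(6-i)$ appear as the dimensions of the varieties of $(i-1)$-planes on the Pfaffian quadric and in $\mathbb P^5$. The arguments of the Igusa factors are listed there in reverse order. This makes no difference, since $b_{n,J}=b_{n,n-J}$.

### Earlier proofs

Grunewald, Segal and Smith [GSS] computed the normal zeta functions of $F_{2,2}$ and $F_{2,3}$. They also proved that, for each $d$, one rational function of $p$ and $p^{-s}$ gives all the local factors for $F_{2,d}$.

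Paajanen's proof extends a method of Voll [V1], and she generalised it in [P2]. It sorts lattices by the position of their flags relative to the Pfaffian quadric and solves systems of congruences in local coordinates, case by case. It then evaluates multiple sums involving minima of $p$-adic valuations.

The shortest earlier computation that I know is Voll's [V2], which treats all $F_{2,d}$ and all primes. Carnevale, Schein and Voll [CSV] extended it to a large class of Lie rings. It quotes Birkhoff's formula for the number of subgroups of given type in a finite abelian $p$-group, and sums over pairs of partitions, sorted by how they overlap. The result has a different form from the Theorem. For $d=4$, Voll's expression has seven summands, and their denominators include a factor $1-p^{9-4s}$ that does not occur above. A further identity of rational functions is therefore needed to deduce the Theorem from it.

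### What is new

The contribution of this note is the proof. It rests on two observations about the standard expression of the zeta function as a sum of weights $w(N)$.

1. For $N$ of a given rank, the ratio $w(N)/w(pN)$ takes at most two values. It depends only on whether $N$ is *degenerate*.
2. The degenerate groups are closed under $N\mapsto pN$, and they satisfy a recurrence of their own, indexed only by the ranks $1,2,3$.

The recurrence for degenerate groups gives $I_{i-1}$, the recurrence for all groups gives $I_{5-i}$, and the difference of the two ratios is the numerator of $E_i$. No geometry of quadrics is needed. There are no sums over partitions, overlap types or valuations, and no spurious denominator has to be cancelled. We assume only the elementary divisor theorem and duality for finite abelian groups.

Several ingredients are known, although we prove them all. Lemma 1 is [GSS, Lemma 6.1] in dual form. Lemma 2 is a single factor of Birkhoff's product formula ([Bi]; see [Bu, Lemma 1.4.1]). Lemma 3(a) is dual to an observation used in [GSS] and [V2], and the pairs in the proof of Lemma 4 are a one-step version of the pairs of lattices counted there. Writing the answer as a generic term plus corrections follows [V1] and [P1]. Building a partition one column at a time is familiar from the Markov chains of Fulman [F].

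## 2. From normal subgroups to alternating matrices

Let $D=\mathbb Z[1/p]/\mathbb Z$. By duality, taking annihilators is a bijection from the subgroups of $p$-power index in $\mathbb Z^n$ to the finite subgroups of $\operatorname{Hom}(\mathbb Z^n,D)=D^n$. It turns index into order.

Let $\mathcal A\cong D^6$ be the additive group of alternating $4\times4$ matrices over $D$, that is, skew-symmetric matrices with zero diagonal. For a finite subgroup $N\le\mathcal A$, let $C(N)\le D^4$ be the group generated by the columns of all members of $N$. Put
$$w(N)=|N|^{4-s}\,|C(N)|^{-s}.$$

**Lemma 1.** *We have $\zeta^\triangleleft_{G,p}(s)=\zeta_{\mathbb Z^4,p}(s)\sum_N w(N)$, where $N$ runs over the finite subgroups of $\mathcal A$.*

*Proof.* Use the generators to identify $G/G'$ with $\mathbb Z^4$. The derived group $G'$ is central and is free abelian on the $[g_k,g_l]$ with $k<l$. So $\chi\mapsto(\chi([g_k,g_l]))_{k,l}$ identifies $\operatorname{Hom}(G',D)$ with $\mathcal A$.

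Fix $B\le G'$ of $p$-power index, with annihilator $N\le\mathcal A$. Since commutators are bilinear, an element of $G$ with image $v\in\mathbb Z^4$ is central modulo $B$ if and only if $v^{\mathsf T}a=0$ for all $a\in N$. These $v$ form the annihilator $R$ of $C(N)$. Thus $R\cong\mathbb Z^4$ and $|\mathbb Z^4:R|=|C(N)|$.

A subgroup $H$ with $H\cap G'=B$ is normal if and only if $[H,G]\le B$, which says that its image $L$ in $\mathbb Z^4$ lies in $R$. Fix $L\le R$ of $p$-power index, with preimage $\widetilde L$ in $G$. Then $\widetilde L/B$ is abelian, and it splits as $L\oplus(G'/B)$ because $L$ is free abelian. The possible groups $H/B$ are the complements to $G'/B$ in $\widetilde L/B$. There are $|\operatorname{Hom}(L,G'/B)|=|N|^4$ of them, and each has
$$|G:H|=|N|\,|C(N)|\,|R:L|.$$
Now sum over $L$ and $B$. ∎

## 3. Counting the groups $N$ with given $pN$

The *rank* of an abelian $p$-group $P$ is $\operatorname{rk}P=\dim_{\mathbb F_p}P[p]$, where $P[p]$ is the kernel of multiplication by $p$. If $P$ is finite, its rank is its number of cyclic factors, and
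$$|P|=p^{\operatorname{rk}P}\,|pP|.\tag{2}$$

**Lemma 2.** *Let $P$ be an abelian $p$-group of finite rank $e$, let $K\le pP$ be finite of rank $j$, and let $j\le i\le e$. The number of subgroups $N\le P$ of rank $i$ with $pN=K$ is*
$$p^{i(e-i)}\binom{e-j}{i-j}_q.$$

*Proof.* Write $K=\langle z_1\rangle\oplus\dots\oplus\langle z_j\rangle$. If $pN=K$, then
$$N=S+\langle r_1,\dots,r_j\rangle,\qquad K[p]\le S\le P[p],\qquad pr_k=z_k,$$
where $S=N[p]$. The group $N$ determines each $r_k$ modulo $S$.

Conversely, any such $S$ and $r_1,\dots,r_j\in P$ define a finite group $N$ with $pN=K$. Suppose that $p$ kills $u+\sum\lambda_kr_k$, where $u\in S$ and $\lambda_k\in\mathbb Z$. Then $\sum\lambda_kz_k=0$, so $p$ divides every $\lambda_k$, and hence $\sum\lambda_kr_k\in K[p]\le S$. Thus $N[p]=S$.

There are $p^{(i-j)(e-i)}\binom{e-j}{i-j}_q$ choices of $S$ of dimension $i$, and then $p^{e-i}$ choices for each $r_k$ modulo $S$. ∎

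For a finite subgroup $M\le D^4$, let $\mathcal A(M)$ be the group of matrices in $\mathcal A$ whose columns all lie in $M$.

**Lemma 3.**

(a) *If $M$ has rank $m$, then $\mathcal A(M)$ has rank $\binom m2$. Moreover $\mathcal A(pM)=p\mathcal A(M)$.*

(b) *If $N\le\mathcal A$ is cyclic, then $C(N)$ has even rank.*

*Proof.* For $\gamma\in\mathrm{GL}_4(\mathbb Z)$ we have $C(\gamma N\gamma^{\mathsf T})=\gamma C(N)$, so we may change coordinates.

(a) Apply the elementary divisor theorem to the annihilator of $M$. We may then assume that $M=M_1\oplus\dots\oplus M_4$ with $D\ge M_1\ge\dots\ge M_4$. A matrix $a\in\mathcal A$ lies in $\mathcal A(M)$ if and only if $a_{kl}\in M_l$ for all $k<l$. Both claims follow.

(b) Let $a$ generate $N$, and move an entry of maximal order to position $(1,2)$. Every entry is an integer multiple of this one, so simultaneous row and column operations clear $a_{13},a_{14},a_{23},a_{24}$. After this, $C(N)=\langle a_{12}\rangle^2\oplus\langle a_{34}\rangle^2$. ∎

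Call a finite subgroup $N\le\mathcal A$ *degenerate* if $\operatorname{rk}C(N)<4$. Clearly
$$C(pN)=pC(N),\tag{3}$$
so $pN$ is degenerate whenever $N$ is. Since $N\le\mathcal A(C(N))$, Lemma 3 shows that a degenerate $N$ has rank $i\le3$ and that
$$\operatorname{rk}C(N)=m_i,\qquad\text{where }(m_0,m_1,m_2,m_3)=(0,2,3,3).\tag{4}$$

Put $\nu_0=1$ and $\nu_i=p^{-d_i}\mathfrak n_i$, so that
$$\nu_1=\frac{[4][3]}{[2]},\qquad\nu_2=[4][3],\qquad\nu_3=[4].$$

**Lemma 4.** *Let $i\in\{1,2,3\}$, and let $K$ be degenerate of rank $j\le i$. The number of degenerate $N$ of rank $i$ with $pN=K$ is $\binom ij_q\,\mathfrak n_i/\nu_j$.*

*Proof.* Choose first $M\le D^4$ of rank $m_i$ with $pM=C(K)$, and then $N\le\mathcal A(M)$ of rank $i$ with $pN=K$. By (3) and (4), every $N$ to be counted arises in this way, with $M=C(N)$.

Conversely, any such pair has $C(N)\le M$, so $N$ is degenerate. Then (2)–(4) give $|C(N)|=p^{m_i}|C(K)|=|M|$, which forces $M=C(N)$. It therefore suffices to count the pairs.

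Lemma 2 applies to both choices, because $pD^4=D^4$ and $K\le\mathcal A(pM)=p\mathcal A(M)$. Writing $e_i=\binom{m_i}2$, we find that the number of pairs is
$$p^{m_i(4-m_i)+i(e_i-i)}\binom{4-m_j}{m_i-m_j}_q\binom{e_i-j}{i-j}_q.$$
For $i=1,2,3$ the exponent of $p$ is $4,5,3$, which is $d_i$. The product of the two binomials is $\nu_i$ if $j=0$, and $1$ if $j=i$. In the remaining cases $(j,i)=(1,2),(1,3),(2,3)$ it is $[2]^2$, $[2]$, $1$ respectively. In every case it equals $\binom ij_q\nu_i/\nu_j$. ∎

## 4. Proof of the Theorem

Put
$$x_i=p^{4i-(i+4)s}=p^{-i(6-i)}X_i\quad(1\le i\le6),\qquad y_i=p^{4i-(i+m_i)s}=p^{-d_i}Y_i\quad(1\le i\le3).$$
By (2)–(4), a finite subgroup $N\le\mathcal A$ of rank $i\ge1$ satisfies
$$w(N)=\begin{cases}y_i\,w(pN)&\text{if $N$ is degenerate,}\\ x_i\,w(pN)&\text{otherwise.}\end{cases}\tag{5}$$

### The recurrence for degenerate groups

For $i=1,2,3$, define $h_i$ by
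$$\mathfrak n_ih_i=\sum_{\substack{N\text{ degenerate}\\ \operatorname{rk}N=i}}w(pN).$$
By (5), the degenerate groups of rank $j\ge1$ have total weight $y_j\mathfrak n_jh_j=\nu_jY_jh_j$. The zero group has weight $1$. Sorting the sum above by $K=pN$ and applying Lemma 4 gives
$$h_i=1+\sum_{j=1}^{i}\binom ij_qY_jh_j.$$
So the series $u_i=(1-Y_i)h_i$ satisfy
$$u_i=1+\sum_{j=1}^{i-1}\binom ij_q\frac{Y_j}{1-Y_j}\,u_j.$$
The Igusa factors $I_{i-1}(Y_1,\dots,Y_{i-1})$ satisfy the same recurrence: sort the nonempty sets $J$ by their largest element $j$ and use the first product in (1). Hence
$$h_i=\frac{I_{i-1}(Y_1,\dots,Y_{i-1})}{1-Y_i}.\tag{6}$$

### The recurrence for all groups

Let $f_i$ be the total weight of the finite subgroups of $\mathcal A$ of rank $i$, so that $f_0=1$. For $1\le i\le6$, apply (5) and then Lemma 2 with $P=\mathcal A=p\mathcal A$ and $e=6$. This gives
$$\begin{aligned}
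f_i&=x_i\sum_{\operatorname{rk}N=i}w(pN)+(y_i-x_i)\,\mathfrak n_ih_i\\
&=X_i\sum_{j=0}^{i}\binom{6-j}{i-j}_qf_j+(y_i-x_i)\,\mathfrak n_ih_i,
\end{aligned}$$
where the last term is absent for $i>3$. Solving for $f_i$ and inserting (6), we get
$$f_i=c_i+\frac{X_i}{1-X_i}\sum_{j=0}^{i-1}\binom{6-j}{i-j}_qf_j,\tag{7}$$
where
$$c_i=\mathfrak n_i\,E_i\,I_{i-1}(Y_1,\dots,Y_{i-1})\quad(i=1,2,3),\qquad c_4=c_5=c_6=0.$$

Put $c_0=f_0=1$. Back-substitution in the triangular system (7) gives
$$\sum_{i=0}^6f_i=\sum_{j=0}^3c_j\sum_{\substack{\ell\ge0\\ j=i_0<i_1<\dots<i_\ell\le6}}\ \prod_{k=1}^{\ell}\binom{6-i_{k-1}}{i_k-i_{k-1}}_q\frac{X_{i_k}}{1-X_{i_k}}.$$
By the second product in (1), with $n=6-j$, the chains not containing $6$ contribute $I_{5-j}(X_{j+1},\dots,X_5)$ to the inner sum. Appending $6$ to such a chain multiplies its term by $X_6/(1-X_6)$. Therefore
$$\sum_Nw(N)=\frac1{1-X_6}\sum_{j=0}^3c_j\,I_{5-j}(X_{j+1},\dots,X_5).$$
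Since $(1-X_6)^{-1}=\zeta_p(10s-24)$, the Theorem follows from Lemma 1. ∎

**Remark.** Taking $K=0$ in Lemma 4 shows that $\mathfrak n_i$ counts the $i$-dimensional spaces of alternating matrices over $\mathbb F_p$ whose columns do not span $\mathbb F_p^4$. This accounts for Paajanen's observation that only one of the two rulings of planes on the Pfaffian quadric contributes. The planes $\bigwedge^2U$ with $\dim U=3$ are degenerate, whereas the planes $u\wedge\mathbb F_p^4$ with $u\ne0$ are not.
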